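\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Ds}{\mathcal D_s}
\newcommand{\De}{\mathcal D_e}
\newcommand{\DT}{\mathcal D_T}
\newcommand{\Ls}{\mathcal L_s}
\newcommand{\K}{\mathcal K}

\title{The singleton degrees are rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that enumeration reducibility is first order definable, without
parameters, in the partial order of the singleton degrees. Hence the Turing
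degrees are definable there too, and we prove that they form an automorphism
base. Combined with the recent proof that the Turing degrees are rigid, this
shows that the singleton degrees (and consequently the $Q$-degrees) are rigid
and biinterpretable with second order arithmetic. We also show that the first
order theory of the $\Sigma^0_2$ singleton degrees is computably isomorphic to
true first order arithmetic.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about any degree structure is to decide how much of the
underlying computability theory can be recovered from the ordering alone. For
the enumeration degrees a great deal can: the natural copy of the Turing
degrees inside them is first order definable \cite{CGLMS}, and this copy
determines every automorphism \cite{Selman}. We solve the problem here for the
finer structure of the singleton degrees.

Given $A,B\subseteq\omega$, we write $A\le_e B$ if there is a computably
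enumerable (c.e.) set $\Phi$ of \emph{axioms} $\ang{x,F}$, with $F$ finite,
such that
\[
A=\Phi(B)=\set{x:(\exists F)[\ang{x,F}\in\Phi\ \&\ F\subseteq B]}.
\]
If no $F$ in an axiom has more than one element, then $\Phi$ is an
\emph{$s$-operator} and we write $A\le_s B$. Both reducibilities go back to
Friedberg and Rogers \cite{FR}. Let $\DT$, $\De$ and $\Ds$ be the partial
orders of the Turing degrees, the $e$-degrees and the $s$-degrees (or
\emph{singleton degrees}). Let $\Ls$ be the ideal of $\Ds$ formed by the degrees
of the $\Sigma^0_2$ sets. Leaving aside the set $\omega$, complementation turns
$Q$-reducibility into $s$-reducibility. So every result below on $\Ds$ holds
for the $Q$-degrees, and every result on $\Ls$ holds for the $\Pi^0_2$
$Q$-degrees.

The three structures are nested. If $A^*$ denotes the set of finite subsets of
$A$, then
\[
A\le_e B\iff A\le_s B^*\iff A^*\le_s B^*,
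\]
so $A\mapsto A^*$ embeds $\De$ in $\Ds$. In turn $A\mapsto A\oplus\ol A$ embeds
$\DT$ in $\De$, with the \emph{total} $e$-degrees as its range.

Kent, Ng and Sorbi \cite{KNS} proved that $\Ls$ is not dense, in contrast with
Cooper's density theorem for the $\Sigma^0_2$ $e$-degrees \cite{Cooper}. They
found an empty interval of $s$-degrees inside a single $e$-degree. Thus the
passage from $\le_s$ to $\le_e$ hides real structure, and one would like to
know whether the ordering of the $s$-degrees can detect this passage, whether
the hidden structure has symmetries, and how complicated $\Ls$ is. What was
known is that the theory of $\Ds$ is computably isomorphic to true second order
arithmetic (Marsibilio and Sorbi \cite{MS}), and that the theory of $\Ls$ is
undecidable (Affatato, Kent and Sorbi \cite{AKS}). We prove the following.
\begin{itemize}
\item Both $\De$ and $\DT$ are definable in $\Ds$ without parameters
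(Theorem~\ref{thm:def}).
\item The copy of $\DT$ is an automorphism base for $\Ds$
(Theorem~\ref{thm:base}). Hence $\Ds$ is rigid, and is biinterpretable with
second order arithmetic (Theorem~\ref{thm:rigid}).
\item The theory of $\Ls$ is computably isomorphic to true first order
arithmetic (Theorem~\ref{thm:local}).
\end{itemize}
Theorem~\ref{thm:rigid} and Corollary~\ref{cor:relations} use the rigidity of
$\DT$, proved in the recent preprint \cite{OpenAI}. Nothing else in the paper
depends on that result.

We identify finite objects with their codes, and fix an effective list
$(\Phi_e)_{e\in\omega}$ of the $s$-operators. Since $\emptyset\equiv_s\omega$,
we always represent $s$-degrees by nonempty sets. A boldface letter denotes the
$s$-degree of the corresponding set, and $\bs 0$ is the degree of the c.e.\
sets. For $B\ne\emptyset$, we have $A\le_s B$ if and only if there is a
uniformly c.e.\ family of \emph{uses} $(U_x)$ such that
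\[
x\in A\iff U_x\cap B\neq\emptyset .
\]
The sets $s$-reducible to $B$ are therefore closed under finite unions,
intersection with c.e.\ sets, computable preimages and existential
quantification. What is missing is closure under conjunction. We supply it by
the operation
\[
\bs a\otimes\bs b=\deg_s(A\times B).
\]
Taking products of uses shows that $\otimes$ is well defined and monotone. It
is commutative and associative, and $\bs a\vee\bs b\le\bs a\otimes\bs b$. Call
$\bs a$ \emph{idempotent} if $\bs a\otimes\bs a=\bs a$, and put
$\bs a^*=\deg_s(A^*)$. The following facts are elementary.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A degree $\bs a$ is idempotent if and only if $\bs a=\bs a^*$. In
general, $\bs a^*$ is the least idempotent above $\bs a$.
\item If $\bs a$ is idempotent and $\bs a\le\bs b\vee\bs c$, then
$\bs a\le\bs b$ or $\bs a\le\bs c$.
\end{enumerate}
\end{lemma}

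\begin{proof}
(1) Taking unions of finite sets reduces $A^*\times A^*$ to $A^*$. Conversely,
suppose that $A\times A\le_s A$ with uses $U_{a,b}$, and fix $a_0\in A$. Put
$V_\emptyset=\set{a_0}$ and $V_{F\cup\set b}=\bigcup_{a\in V_F}U_{a,b}$ for
$b$ greater than all elements of $F$. By induction, $V_F$ meets $A$ if and only
if $F\subseteq A$. So $A^*\le_s A$. The second assertion follows because $*$ is
monotone.

(2) Write $A^*=P\cup Q$ with $P\le_s B$ and $Q\le_s C$. If some $F\in A^*$ had
no superset in $P$, and some $F'\in A^*$ had no superset in $Q$, then $F\cup F'$
would lie in neither set. So, say, every member of $A^*$ has a superset in $P$.
Then $A^*=\set{F:(\exists F'\supseteq F)[F'\in P]}\le_s B$.
\end{proof}

\section{Defining the $e$-degrees in the $s$-degrees}\label{sec:def}

The main tool for definability in $\De$ was introduced by Kalimullin
\cite{Kal}. We need the version in which the witness is $s$-reducible to a
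given set.

\begin{definition}
We write $\K_V(A,B)$ if there is a set $W\le_s V$, called a \emph{witness},
such that
\[
A\times B\subseteq W\qquad\text{and}\qquad W\cap(\ol A\times\ol B)=\emptyset .
\]
If $\K_\omega(A,B)$, so that the witness is c.e., then $\set{A,B}$ is a
\emph{$\K$-pair}. It is \emph{nontrivial} if neither $A$ nor $B$ is c.e.
\end{definition}

\begin{theorem}[Cai, Ganchev, Lempp, Miller and Soskova \cite{CGLMS}]
\label{thm:cglms}
If $\set{A,B}$ is a nontrivial $\K$-pair, then there is a semicomputable set
$C$ with $A\le_e C$ and $B\le_e\ol C$. The total degrees are definable in $\De$
without parameters.
\end{theorem}

For a real $\alpha$, let $L_\alpha=\set{q\in\mathbb Q:q<\alpha}$ and
$R_\alpha=\set{q\in\mathbb Q:q>\alpha}$. Both sets have idempotent degree, as
one sees by taking maxima or minima. Call $\alpha$ \emph{proper} if neither set
is c.e. Proper reals are irrational, and all but countably many reals are
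proper. For irrational $\alpha$, the set $\set{\ang{p,q}:p<q}$ witnesses that
$\set{L_\alpha,R_\alpha}$ is a $\K$-pair. Replacing $\alpha$ by $-\alpha$
exchanges the roles of the two cuts.

\begin{corollary}\label{cor:cut}
If $\set{A,B}$ is a nontrivial $\K$-pair, then $A\le_s L_\alpha$ and
$B\le_s R_\alpha$ for some proper~$\alpha$.
\end{corollary}

\begin{proof}
The set $C$ of Theorem~\ref{thm:cglms} is not computable. Being
semicomputable, it is an initial segment of a computable linear order on
$\omega$ (see \cite{Jockusch}). Let $j$ be a computable embedding of this order
in $\mathbb Q$, and let $\alpha=\sup j[C]$. Then $\alpha$ is irrational, as $C$
is not computable, so $C=j^{-1}(L_\alpha)$ and $\ol C=j^{-1}(R_\alpha)$. Hence
$A\le_e L_\alpha$ and $B\le_e R_\alpha$, and $\alpha$ is proper. By idempotence
these are $s$-reductions.
\end{proof}

\subsection{The theorem}

\begin{theorem}\label{thm:def}
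The operation $\otimes$ is definable in $\Ds$ without parameters. Hence so are
the map $\bs a\mapsto\bs a^*$, the relation $\le_e$, and the natural copies of
$\De$ and $\DT$.
\end{theorem}

The proof has three steps. We first show that the relation $\K_V(A,B)$ is
order-theoretic. Next we observe that the largest partner of $R_\alpha$ over $V$
is $V\times L_\alpha$, which defines products with cuts. Finally we ask whether
$\K_V(A\times L_\alpha,B\times R_\alpha)$. A witness that serves three
different reals has to contain a copy of $A\times B$, and there are more reals
than witnesses.

\subsection{$\K$-pairs over a set}
Let $\kappa(\bs v;\bs a,\bs b)$ be the formula
\[
(\forall\bs y\ge\bs v)(\forall\bs z)\,
[\bs z\le\bs a\vee\bs y\ \&\ \bs z\le\bs b\vee\bs y\ \Rightarrow\ \bs z\le\bs y].
\]
It is preserved when $\bs a$ and $\bs b$ decrease. The next lemma is the
analogue for $s$-reducibility of Kalimullin's characterization of $\K$-pairs in
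$\De$ \cite{Kal}.

\begin{lemma}\label{lem:kappa}
$\K_V(A,B)$ holds if and only if $\Ds\models\kappa(\bs v;\bs a,\bs b)$.
\end{lemma}

\begin{proof}
Let $W$ witness $\K_V(A,B)$, and suppose that $V\le_s Y$ and that $Z$ is
$s$-reducible to both $A\oplus Y$ and $B\oplus Y$. Write
\[
Z=Z_0\cup\set{z:U_z\cap A\ne\emptyset}=Z_1\cup\set{z:U'_z\cap B\ne\emptyset},
\]
with $Z_0,Z_1\le_s Y$. A pair in $W$ has its first coordinate in $A$ or its
second coordinate in $B$, and $A\times B\subseteq W$. Therefore
\[
Z=Z_0\cup Z_1\cup\set{z:(U_z\times U'_z)\cap W\neq\emptyset}\le_s Y .
\]

Now suppose that $\K_V(A,B)$ fails. We choose triples $u_e=\ang{a_e,b_e,k_e}$
with $A(a_e)=B(b_e)$, and let $P=\omega\smallsetminus\set{u_e:e\in\omega}$ and
\begin{equation}\label{eq:Z}
Z=P\cup\set{\ang{a,b,k}:a\in A}=P\cup\set{\ang{a,b,k}:b\in B}.
\end{equation}
Then $Z$ is $s$-reducible to $A\oplus P$ and to $B\oplus P$, so it is enough to
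ensure that $Z\ne\Phi_e(V\oplus P)$ for all $e$. For a finite set $N$ put
\begin{equation}\label{eq:W}
W(e,N)=\set{u:u\in\Phi_e(V\oplus(\omega\smallsetminus(N\cup\set u)))}.
\end{equation}
This set is $s$-reducible to $V$, uniformly in $e$ and $N$.

At step $e$ let $N=\set{u_i:i<e}$, and choose $k$ so large that every triple
$\ang{a,b,k}$ exceeds all numbers mentioned so far. The set
$\set{\ang{a,b}:\ang{a,b,k}\in W(e,N)}$ is not a witness. So we can choose
$u_e=\ang{a,b,k}$ in one of two ways.
\begin{enumerate}
\item $a\in A$, $b\in B$ and $u_e\notin W(e,N)$. Then $u_e\in Z$. Since $P$ is
disjoint from $N\cup\set{u_e}$, we have $u_e\notin\Phi_e(V\oplus P)$.
\item $a\notin A$, $b\notin B$ and $u_e\in W(e,N)$. Fix an axiom which puts
$u_e$ in $W(e,N)$, and count the numbers in it as mentioned. No later $u_i$
spoils this axiom, so $u_e\in\Phi_e(V\oplus P)\smallsetminus Z$. \qedhere
\end{enumerate}
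\end{proof}

\subsection{Products with cuts}

\begin{lemma}\label{lem:partner}
Let $\alpha$ be irrational, with $R_\alpha\nleq_s V$. Then, for every $X$,
\[
\K_V(X,R_\alpha)\iff X\le_s V\times L_\alpha .
\]
\end{lemma}

\begin{proof}
Suppose that $X\le_s V\times L_\alpha$ with uses $U_x$, and let
\[
W=\set{\ang{x,q}:(\exists\ang{v,p}\in U_x)[v\in V\ \&\ p<q]}.
\]
Then $W\le_s V$ and $X\times R_\alpha\subseteq W$. If $\ang{x,q}\in W$ and
$q\notin R_\alpha$, then the corresponding $p$ lies in $L_\alpha$, so $x\in X$.
Thus $W$ is a witness.

Conversely, let $W$ witness $\K_V(X,R_\alpha)$. If $\ang{x,q}\in W$ for some
$q<\alpha$, then $x\in X$. If $x\in X$, then $\set{q:\ang{x,q}\in W}$ includes
$R_\alpha$. It cannot equal $R_\alpha$, since it is $s$-reducible to $V$. Hence
$X=\set{x:(\exists q\in L_\alpha)[\ang{x,q}\in W]}$, and this set is
$s$-reducible to $V\times L_\alpha$.
\end{proof}

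Let $\mu(\bs l,\bs r)$ say that $\bs l,\bs r\neq\bs 0$, and that $(\bs l,\bs r)$
is maximal, coordinatewise, among the pairs satisfying
$\kappa(\bs 0;\bs l,\bs r)$.

\begin{lemma}\label{lem:mu}
$\Ds\models\mu(\bs l,\bs r)$ if and only if $\bs l=\deg_s(L_\alpha)$ and
$\bs r=\deg_s(R_\alpha)$ for some proper $\alpha$. In this case $\bs r$ is the
greatest degree $\bs y$ with $\kappa(\bs 0;\bs l,\bs y)$, and symmetrically.
\end{lemma}

\begin{proof}
For proper $\alpha$, the last assertion is Lemma~\ref{lem:partner} with
$V=\omega$, applied to $\alpha$ and to $-\alpha$. It implies maximality.
Conversely, by Corollary~\ref{cor:cut} every maximal pair lies below such a pair
of cuts, and so equals it.
\end{proof}

\subsection{Arbitrary products}

\begin{lemma}\label{lem:three}
If $A\times B\le_s V$, then $\K_V(A\times L_\alpha,B\times R_\alpha)$ holds for
every irrational $\alpha$. Otherwise it holds for only countably many
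irrational~$\alpha$.
\end{lemma}

\begin{proof}
If $A\times B\le_s V$, then
$\set{\ang{\ang{a,p},\ang{b,q}}:a\in A\ \&\ b\in B\ \&\ p<q}$ is a witness,
because $p<q$ implies that $p\in L_\alpha$ or $q\in R_\alpha$.

Suppose that the relation holds for uncountably many irrationals. Only
countably many sets are $s$-reducible to $V$, so one witness $W$ serves three
of them, $\alpha_1<\alpha_2<\alpha_3$. Choose rationals $p,q$ with
$\alpha_1<p<\alpha_2<q<\alpha_3$. We claim that
\[
a\in A\ \&\ b\in B\iff\ang{\ang{a,p},\ang{b,q}}\in W .
\]
The implication from left to right holds because $W$ serves $\alpha_2$. Assume
the right-hand side. As $W$ serves $\alpha_1$ and $p\notin L_{\alpha_1}$, we get
$b\in B$. As $W$ serves $\alpha_3$ and $q\notin R_{\alpha_3}$, we get $a\in A$.
This proves the claim, and so $A\times B\le_s V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
We claim that $\bs a\otimes\bs b\le\bs v$ if and only if, for all
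$\bs l,\bs r,\bs x,\bs y$,
\begin{equation}\label{eq:product}
\mu(\bs l,\bs r)\ \&\ \bs r\nleq\bs a\ \&\ \bs l\nleq\bs b\ \&\
\kappa(\bs a;\bs x,\bs r)\ \&\ \kappa(\bs b;\bs y,\bs l)\ \Rightarrow\
\kappa(\bs v;\bs x,\bs y).
\end{equation}
By Lemmas~\ref{lem:kappa}, \ref{lem:partner} and~\ref{lem:mu}, this condition
says that $\K_V(A\times L_\alpha,B\times R_\alpha)$ holds for every proper
$\alpha$ with $R_\alpha\nleq_s A$ and $L_\alpha\nleq_s B$. These restrictions
exclude only countably many reals, so Lemma~\ref{lem:three} gives the claim.

Thus $\otimes$ is definable. By Lemma~\ref{lem:basic}, so are the map $*$ and
its range, which is the copy of $\De$. We have $A\le_e B$ if and only if
$\bs a\le\bs b^*$. Finally, Theorem~\ref{thm:cglms} defines the copy of $\DT$
inside the copy of $\De$.
\end{proof}

\section{Automorphisms of the $s$-degrees}

Call an $s$-degree \emph{total} if it contains a set $(Z\oplus\ol Z)^*$. The
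total $s$-degrees form the copy of $\DT$. By Selman's theorem \cite{Selman},
$A\le_e B$ if and only if $A$ is c.e.\ in every set in which $B$ is c.e. So each
idempotent is determined by the total degrees above it. This gives no
information on how an automorphism acts inside an $e$-degree, because all the
$s$-degrees there have the same total upper bounds.

Slaman and Woodin \cite{SW,Slaman} code standard models of arithmetic, together
with a set $X\subseteq\omega$, by finite tuples of Turing degrees. The set of
codes is definable in $\DT$, and so is the relation induced on codes by any
relation definable in second order arithmetic. The structure is
\emph{biinterpretable} with second order arithmetic if the map sending a code
for $X$ to the degree of $X$ is definable without parameters. They proved that
$\DT$ is biinterpretable if and only if it is rigid \cite[Theorem~7.5.3]{SW}.

\begin{theorem}[\cite{OpenAI}]\label{thm:turing}
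The identity is the only automorphism of $\DT$. Hence $\DT$ is biinterpretable
with second order arithmetic.
\end{theorem}

By Theorem~\ref{thm:def} the same codes are available in $\Ds$, and we use them
to give biinterpretability of $\Ds$ its meaning.

\subsection{The theorems}

\begin{theorem}\label{thm:base}
An automorphism of $\Ds$ which fixes every total degree is the identity. Hence
restriction to the total degrees embeds the automorphism group of $\Ds$ in that
of $\DT$.
\end{theorem}

\begin{theorem}\label{thm:rigid}
The structure $\Ds$ is rigid, and is biinterpretable with second order
arithmetic.
\end{theorem}

Both theorems rest on the following proposition.

\begin{proposition}\label{prop:test}
Suppose that $Y\nleq_s X$. There are nonempty sets $G$, $S$, $T$, $T_0$ such
that:
\begin{enumerate}[\rm(a)]
\item $S^*\le_s G\times T_0^*$;
\item $Y\nleq_s G\times T^*$;
\item for every nonempty $H\le_e G$, if $S^*\le_s H\times T_0^*$ then
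$X\le_s H\times T^*$.
\end{enumerate}
\end{proposition}

\subsection{The strategy}
We let $G=t^{-1}(X)$ for a generic function $t$, and let $T$ code $t$. Then
$G\times T$ recovers $X$, but not $Y$. An automorphism which fixes the
idempotents sends $G$ to some $H\equiv_e G$, and we would like $H\times T$ to
recover $X$ as well. The difficulty is that a reduction to $H$ need not be able
to isolate single elements of $G$.

We therefore add the test (a). Apart from $G$ it mentions only idempotents, so
$H$ must pass it too. Passing the test will yield a c.e.\ supply of numbers $h$
and intervals $I$ with
\[
I\subseteq G\ \Rightarrow\ h\in H\ \Rightarrow\ I\cap G\neq\emptyset .
\]
If $t$ has the constant value $x$ on $I$, then $H(h)=X(x)$.

\subsection{The construction}
We may assume that $X\ne\emptyset,\omega$. A \emph{condition} is a triple
$p=(t_p,\ell_p,\beta_p)$. Here $t_p$ is a finite sequence of numbers, whose
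length we denote by $|p|$; $\ell_p$ is a sequence of $|p|$ binary strings,
called \emph{labels}; and $\beta_p$ is a binary string. We require that
\[
t_p(i)\in X\ \Rightarrow\ \ell_p(i)\preceq\beta_p\qquad(i<|p|).
\]
Conditions are ordered by extension in each coordinate. Put
$G_p=\set{i<|p|:t_p(i)\in X}$. Note that $t_p$ can be extended arbitrarily, by
giving the new positions the empty label.

Let $\mathcal G$ be a filter meeting every dense set of conditions which is
arithmetical in $X\oplus Y$. Given any set of conditions arithmetical in
$X\oplus Y$, either $\mathcal G$ meets it or some member of $\mathcal G$ has no
extension in it. Let $t,\ell,\beta$ be the infinite sequences determined by
$\mathcal G$, and let $G=t^{-1}(X)$. Let $T$, $T_0$ and $S$ be the sets of
finite initial segments of $t$, $\ell$ and $\beta$, respectively. Each of these
three sets has idempotent degree, so we may drop the stars in (a)--(c).

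\subsection{Verification}

\begin{lemma}
$S\le_s G\times T_0$.
\end{lemma}

\begin{proof}
If $i\in G$, then $\ell(i)\prec\beta$. Conversely, given a condition and a
number $m$, we can extend its third coordinate to length at least $m$, and add a
position with value in $X$ whose label is the first $m$ bits of that
coordinate. By genericity, $G\neq\emptyset$ and $S=\set{\ell(i):i\in G}$. This
set is $s$-reducible to $G\times T_0$.
\end{proof}

\begin{lemma}
$Y\nleq_s G\times T$.
\end{lemma}

\begin{proof}
We have $G\le_s X\times T$, and hence $G\times T\le_s X\times T$. So if the
lemma fails, there is a c.e.\ set $\Lambda$ such that
\[
y\in Y\iff(\exists\ang{y,x,\tau}\in\Lambda)[x\in X\ \&\ \tau\prec t].
\]
Consider the conditions $q$ for which there is $\ang{y,x,\tau}\in\Lambda$ with
$y\notin Y$, $x\in X$ and $\tau\preceq t_q$. None of them is in $\mathcal G$, so
some $p\in\mathcal G$ has no such extension. Every $\tau$ compatible with $t_p$
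is an initial segment of $t_q$ for some $q$ extending $p$. Therefore
\[
y\in Y\iff(\exists\ang{y,x,\tau}\in\Lambda)
[x\in X\ \&\ \tau\text{ is compatible with }t_p].
\]
Thus $Y\le_s X$, a contradiction.
\end{proof}

\begin{lemma}
If $\emptyset\neq H\le_e G$ and $S\le_s H\times T_0$, then $X\le_s H\times T$.
\end{lemma}

\begin{proof}
Let $H=\Psi(G)$, where $\Psi$ is an enumeration operator. Let $\Lambda$ be a
c.e.\ set such that
\[
\sigma\prec\beta\iff(\exists\ang{\sigma,h,\lambda}\in\Lambda)
[h\in H\ \&\ \lambda\prec\ell].
\]
Say that a condition $q$ \emph{enumerates} $\sigma$ if there is
$\ang{\sigma,h,\lambda}\in\Lambda$ with $h\in\Psi(G_q)$ and
$\lambda\preceq\ell_q$. The members of $\mathcal G$ enumerate exactly the initial
segments of $\beta$. So no $q\in\mathcal G$ enumerates a string incompatible with
$\beta_q$, and every $q\in\mathcal G$ has extensions enumerating strings of each
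length. By genericity there is $p\in\mathcal G$ such that every $q$ extending
$p$ has these two properties:
\begin{enumerate}[(i)]
\item $q$ enumerates no string incompatible with $\beta_q$;
\item for every $m$, some extension of $q$ enumerates a string of length $m$.
\end{enumerate}

For $n\ge|p|$, let $\ell_p^n$ be $\ell_p$ followed by empty labels up to length
$n$. Let $\mathcal F$ be the set of triples $\ang{h,n,m}$ such that
$|p|\le n<m$, $h\in\Psi(G_p\cup[n,m))$, and there is
$\ang{\sigma,h,\lambda}\in\Lambda$ with
\[
|\sigma|>|\beta_p|,\qquad|\lambda|\le m,\qquad
\lambda\text{ compatible with }\ell^n_p .
\]
Since $G_p$ is finite, $\mathcal F$ is c.e.

\emph{Claim 1. For every $n\ge|p|$ there are $h,m$ with
$\ang{h,n,m}\in\mathcal F$.} Extend $p$ to length $n$, using values outside $X$
and empty labels. By (ii), a further extension $r$ enumerates a string of length
$|\beta_p|+1$, through some $\ang{\sigma,h,\lambda}\in\Lambda$. Let
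$m=\max(|r|,n+1)$. Then $G_r\subseteq G_p\cup[n,m)$, and
$\ang{h,n,m}\in\mathcal F$.

\emph{Claim 2. Let $\ang{h,n,m}\in\mathcal F$. If $[n,m)\subseteq G$ then
$h\in H$, and if $[n,m)\cap G=\emptyset$ then $h\notin H$.} The first part holds
because $G_p\subseteq G$. For the second, suppose that $[n,m)\cap G=\emptyset$
and $h\in H$. Let $\sigma,\lambda$ be as in the definition of $\mathcal F$, and
choose $k\ge m$ with $h\in\Psi(G\cap[0,k))$. Define $q$ as follows:
\begin{itemize}
\item $t_q=t\!\upharpoonright\! k$;
\item $\ell_q$ is the longer of $\ell_p^n$ and $\lambda$, followed by empty
labels up to length $k$;
\item $\beta_q$ is an extension of $\beta_p$ incompatible with $\sigma$.
\end{itemize}
The only new nonempty labels are at positions $i\in[n,m)$, and there
$t(i)\notin X$. So $q$ is a condition extending $p$. It enumerates $\sigma$,
which contradicts (i).

\emph{Claim 3. For every $x$ there is $\ang{h,n,m}\in\mathcal F$ such that $t$
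has the constant value $x$ on $[n,m)$.} Given $q$ extending $p$, apply Claim~1
with $n=|q|$, and extend $q$ to length $m$ with the value $x$ and empty labels.
So the conditions which provide such a triple are dense below $p$, and
$\mathcal G$ contains one of them.

If $t$ has the constant value $x$ on $[n,m)$, then this interval is included in
$G$ when $x\in X$, and is disjoint from $G$ otherwise. By Claims 2 and~3,
\[
x\in X\iff(\exists\ang{h,n,m}\in\mathcal F)
[\,t\text{ has the constant value }x\text{ on }[n,m)\ \&\ h\in H\,].
\]
Hence $X\le_s H\times T$.
\end{proof}

This proves Proposition~\ref{prop:test}. As in \cite{OpenAI}, we conclude by
bounding the image of a degree from one side and then passing to the inverse
automorphism.

\begin{proof}[Proof of Theorem~\ref{thm:base}]
By Theorem~\ref{thm:def}, every automorphism preserves $\otimes$ and permutes
both the idempotents and the total degrees. Let $\pi$ fix the total degrees. By
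Selman's theorem, it fixes every idempotent.

Suppose that $\bs y=\pi^{-1}(\bs x)\nleq\bs x$. Take $G,S,T,T_0$ from
Proposition~\ref{prop:test}, and a nonempty $H\in\pi(\bs g)$. Since
$\pi(\bs g)\le\pi(\bs g^*)=\bs g^*$, we have $H\le_e G$. Applying $\pi$ to (a)
gives $S^*\le_s H\times T_0^*$. By (c), $\bs x\le\pi(\bs g)\otimes\bs t^*$.
Applying $\pi^{-1}$ gives $\bs y\le\bs g\otimes\bs t^*$, which contradicts~(b).

So $\pi^{-1}(\bs x)\le\bs x$, that is, $\bs x\le\pi(\bs x)$, for all $\bs x$.
The same argument for $\pi^{-1}$ gives $\pi(\bs x)\le\bs x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Rigidity follows from Theorems~\ref{thm:base} and~\ref{thm:turing}.

By Theorems~\ref{thm:def} and~\ref{thm:turing}, the map from codes for $Z$ to
$\deg_s((Z\oplus\ol Z)^*)$ is definable in $\Ds$. So is the map from codes for
$X$ to $\bs x^*$. Indeed, by Selman's theorem $\bs x^*$ is the unique idempotent
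which lies below $\deg_s((Z\oplus\ol Z)^*)$ for exactly those $Z$ in which $X$ is
c.e.

Now we claim that $\bs y\le\deg_s(X)$ if and only if the following holds.
\begin{quote}
For all sets $G,S,T,T_0$ satisfying clause (c) of Proposition~\ref{prop:test},
and all degrees $\bs h\le\bs g^*$, if $\bs s^*\le\bs h\otimes\bs t_0^*$ then
$\bs y\le\bs h\otimes\bs t^*$.
\end{quote}
If $\bs y\le\deg_s(X)$, this is immediate from (c). If $\bs y\nleq\deg_s(X)$, the
sets given by the proposition, with $\bs h=\bs g$, form a counterexample.

Clause (c) is a statement of second order arithmetic about $X,G,S,T,T_0$. The
rest of the displayed condition refers to these sets only through
$\bs g^*,\bs s^*,\bs t^*,\bs t_0^*$. So the condition is first order in $\bs y$
and a code for $X$, and $\deg_s(X)$ is the greatest $\bs y$ which satisfies it.
\end{proof}

\begin{corollary}\label{cor:relations}
A relation on $\Ds$ is definable without parameters if and only if the
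corresponding relation on sets is definable in second order arithmetic. In
particular, the $s$-degrees of the $\Sigma^0_2$ sets, of the $\Delta^0_2$ sets
and of the $\Pi^0_1$ sets form definable classes, and bounded enumeration
reducibility is definable.
\end{corollary}

\begin{proof}
Since $\le_s$ is arithmetical, first order formulas about $\Ds$ translate into
second order arithmetic. For the converse, pass from degrees to codes for their
members by Theorem~\ref{thm:rigid}.
\end{proof}

\section{The theory of the $\Sigma^0_2$ $s$-degrees}

Ganchev and Soskova showed that $\K$-pairs are definable in the $\Sigma^0_2$
$e$-degrees \cite{GS1}, and used them to interpret true arithmetic there
\cite{GS2}. Cai, Lempp, Miller and Soskova \cite{CLMS} then showed that
Kalimullin's own formula works locally. These results concern the join in $\De$,
which corresponds to $\otimes$, so they do not transfer to $\Ls$. Nevertheless
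enough of Section~\ref{sec:def} survives to strengthen the undecidability
theorem of \cite{AKS} as far as possible.

\subsection{The theorem}

\begin{theorem}\label{thm:local}
The first order theory of $\Ls$ is computably isomorphic to true first order
arithmetic.
\end{theorem}

We show that cuts, and suitable products of two cuts, are definable in $\Ls$.
We then show that one parameter can single out the idempotents below the members
of any $\Sigma^0_4$ family. This is used twice: to code a standard model of
arithmetic, and to define the standard part of an arbitrary coded model. The
general plan is that of Shore \cite{Shore} for the Turing degrees below
$\bs 0'$.

\subsection{Local $\K$-pairs}
Call $V$ \emph{$s$-low} if every set $s$-reducible to $V$ is $\Delta^0_2$. In
that case $\emptyset'$ computes the sets $\Phi_e(V)$ uniformly in $e$, since
their uniform join is $s$-reducible to $V$.

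\begin{proposition}\label{prop:localK}
Let $A,B$ be $\Sigma^0_2$, and let $V$ be $s$-low. Then $\K_V(A,B)$ holds if and
only if $\Ls\models\kappa(\bs v;\bs a,\bs b)$.
\end{proposition}

One direction follows from Lemma~\ref{lem:kappa}. For the other we first obtain
approximate witnesses. Call a triple $u=\ang{a,b,k}$ \emph{bad for $W$} if either
$a\in A$, $b\in B$ and $u\notin W$, or $a\notin A$, $b\notin B$ and $u\in W$.

\begin{lemma}\label{lem:approx}
Assume that $V$ is $s$-low and $\Ls\models\kappa(\bs v;\bs a,\bs b)$. Let
$(A_u)$ and $(B_u)$ be increasing sequences of sets, uniformly computable in
$\emptyset'$, with unions $A$ and $B$. Let $\rho(a,b)$ be a computable function,
called the \emph{rank} of $\ang{a,b,k}$. Suppose that for each $n$, and all
sufficiently large $u$, we have $A_u(a)=A(a)$ and $B_u(b)=B(b)$ whenever
$\rho(a,b)\le n$. Then there is $W\le_s V$ with only finitely many bad triples of
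each rank.
\end{lemma}

\begin{proof}
Suppose that there is no such $W$. Using the oracle $\emptyset'$, we enumerate a
set $P$ so that \eqref{eq:Z} defines a set $Z$ meeting the requirements
\[
\mathcal R_e:\quad Z\neq\Phi_e(V\oplus P).
\]
As $P$ and $Z$ will be $\Sigma^0_2$, this contradicts
$\kappa(\bs v;\bs a,\bs b)$.

At any time a requirement holds at most one triple, which is of type 1 or of
type 2 and carries a \emph{restraint}. A triple which is released is enumerated
into $P$. We write $N_e$ for the set of triples currently held by the
requirements $\mathcal R_i$ with $i<e$, and use the sets $W(e,N)$ of
\eqref{eq:W}.

\emph{Stage $u=\ang{a,b,k}$.} First, suppose that some requirement holds a triple
$\ang{a',b',k'}$ of type~2 with $a'\in A_u$ or $b'\in B_u$. Then the first such
requirement, and all later ones, release their triples.

Next, for $e\le u$, say that $\mathcal R_e$ \emph{wants} $u$ if $u$ exceeds the
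restraints of the triples in $N_e$ and one of the following holds.
\begin{enumerate}
\item $a\in A_u$, $b\in B_u$, $u\notin W(e,N_e)$, and $\mathcal R_e$ holds no
triple of type~1.
\item $a\notin A_u$, $b\notin B_u$, $u\in W(e,N_e)$, and $\mathcal R_e$ holds
either nothing or a triple of type~2 whose rank exceeds $\rho(a,b)$.
\end{enumerate}
If no requirement wants $u$, enumerate $u$ into $P$. Otherwise let $e$ be least
such that $\mathcal R_e$ wants $u$. All $\mathcal R_i$ with $i\ge e$ release
their triples, and $\mathcal R_e$ takes $u$, with type 1 or 2 according to the
case. In case (1) the restraint is $0$. In case (2) we find an axiom which puts
$u$ in $W(e,N_e)$, and choose a restraint bounding the numbers in it. Since $V$
is $s$-low, all of this is computable in $\emptyset'$.

\emph{Verification.} We show by induction that each $\mathcal R_e$ eventually
holds a triple forever. Wait until the earlier requirements do so, and let
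$W=W(e,N_e)$ from then on. By assumption there is $n$ such that infinitely many
triples of rank $n$ are bad for $W$. Take such a triple $u$, larger than $e$, the
present stage and the earlier restraints, and so large that $A_u,B_u$ are correct
on all pairs of rank at most $n$. At the end of stage $u$, requirement
$\mathcal R_e$ holds a triple of type 1, or a triple of type 2 and rank at most
$n$. The former is never released. The latter can be released only in exchange
for a triple of type 1 or of smaller rank. So $\mathcal R_e$ settles.

The complement of $P$ consists of the triples held forever. Each such triple
$\ang{a,b,k}$ has $A(a)=B(b)$, so \eqref{eq:Z} is consistent. Let $u$ be the final
triple of $\mathcal R_e$. When it was taken, $N_e$ had its final value, and the
final triples of later requirements exceed its restraint. Exactly as in cases (1)
and (2) of Lemma~\ref{lem:kappa}, the sets $Z$ and $\Phi_e(V\oplus P)$ differ
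at~$u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:localK}]
Assume $\Ls\models\kappa(\bs v;\bs a,\bs b)$. If $A\le_s V$ then $A\times\omega$
is a witness, and similarly for $B$. So suppose that $A,B\nleq_s V$. We apply
Lemma~\ref{lem:approx} three times. In each case, for the resulting set $W$, the
sets
\[
W_{a,j}=\set{b:(\exists k\ge j)[\ang{a,b,k}\in W]}
\]
are uniformly $s$-reducible to $V$, and so uniformly $\Delta^0_2$.

\emph{Step 1: one of $A,B$ is $\Delta^0_2$.} Use $\rho(a,b)=\ang{a,b}$ and any
$\emptyset'$-computable enumerations of $A$ and $B$. The $\Sigma^0_2$ set
$M=\set{\ang{a,b}:(\exists j)[b\notin W_{a,j}]}$ includes $\ol A\times\ol B$ and
is disjoint from $A\times B$. If some $a\notin A$ has $\ang{a,b}\notin M$ for all
$b\in B$, then $\ol B=\set{b:\ang{a,b}\in M}$ is $\Sigma^0_2$. Otherwise
$\ol A=\set{a:(\exists b\in B)[\ang{a,b}\in M]}$ is $\Sigma^0_2$. By symmetry, we
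may assume that $B$ is $\Delta^0_2$.

\emph{Step 2: $A$ is $\Delta^0_2$ too.} Use $\rho(a,b)=a$ and $B_u=B$. If
$a\in A$, then $B\subseteq W_{a,j}$ for every $j$. If $a\notin A$, then
$W_{a,j}\subseteq B$ for large $j$, and the inclusion is proper because
$B\nleq_s V$. Hence $\ol A=\set{a:(\exists j)(\exists b\in B)[b\notin W_{a,j}]}$
is $\Sigma^0_2$.

\emph{Step 3.} Use $\rho=0$, $A_u=A$ and $B_u=B$. There are only finitely many
bad triples, so for large $k$ the set $\set{\ang{a,b}:\ang{a,b,k}\in W}$
witnesses $\K_V(A,B)$.
\end{proof}

By a \emph{cut degree} we mean a degree $\bs l=\deg_s(L_\alpha)$, where $\alpha$
is proper and $L_\alpha$ is $\Delta^0_2$. We then write
$\bs l^\perp=\deg_s(R_\alpha)$. By Lemma~\ref{lem:mu}, $\bs l^\perp$ depends only
on $\bs l$.

\begin{lemma}\label{lem:localcuts}
\begin{enumerate}
\item $\Ls\models\mu(\bs l,\bs r)$ if and only if $\bs l$ is a cut degree and
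$\bs r=\bs l^\perp$.
\item If $\bs l,\bs m$ are cut degrees and $\bs m^\perp\nleq\bs l$, then
$\bs l\otimes\bs m$ is the greatest $\bs x$ such that
$\Ls\models\kappa(\bs l;\bs x,\bs m^\perp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{prop:localK}, $\kappa(\bs 0;\cdot,\cdot)$ has the same
meaning in $\Ls$ as in $\Ds$. The proof of Lemma~\ref{lem:mu} therefore applies,
once we know that the cuts of Corollary~\ref{cor:cut} are $\Sigma^0_2$ whenever
$A$ and $B$ are. Let $A\le_s L_\alpha$ with uses $U_x$, where $A$ is $\Sigma^0_2$
and not c.e. Then
\[
q<\alpha\iff(\exists x\in A)[U_x\cap(-\infty,q]=\emptyset].
\]
The implication from right to left is clear. If the other failed at $q$, then $A$
would be the c.e.\ set $\set{x:U_x\cap(-\infty,q]\ne\emptyset}$. So $L_\alpha$ is
$\Sigma^0_2$, and the same argument with $B$ applies to $R_\alpha$.

(2) Let $\bs l=\deg_s(L_\alpha)$, and let $X\le_s L_\alpha$ with uses $U_x$. Then
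\[
x\notin X\iff(\exists q\in R_\alpha)[U_x\cap(-\infty,q]=\emptyset].
\]
Again the implication from right to left is clear. If the other failed at $x$,
then $R_\alpha$ would be the c.e.\ set $\set{q:U_x\cap(-\infty,q]\neq\emptyset}$.
So $X$ is $\Delta^0_2$, and $L_\alpha$ is $s$-low. Now apply
Proposition~\ref{prop:localK} and Lemma~\ref{lem:partner}.
\end{proof}

\subsection{Exact bounds for idempotents}
Let $(X_i)$ be the standard list of the $\Sigma^0_2$ sets. Coding a family of
degrees by an upper bound is the idea behind exact degree theorems (compare
\cite{AKS}). For idempotents it can be done with no independence assumption.

\begin{lemma}\label{lem:exact}
For every $\Sigma^0_4$ set $I$ there is $\bs x\in\Ls$ such that, for every
nonzero idempotent $\bs s$,
\[
\bs s\le\bs x\iff(\exists i\in I)[\bs s\le\deg_s(X_i)].
\]
\end{lemma}

\begin{proof}
There is a uniformly $\Sigma^0_2$ family $(Y_{i,j})$ such that $i\in I$ if and
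only if $Y_{i,j}$ is infinite for some $j$. Let
$C_{\ang{i,j}}=\set{x\in X_i:x<|Y_{i,j}|}$. The sets $C_n$ are uniformly
$\Sigma^0_2$. Each is finite or equal to some $X_i$ with $i\in I$, and every such
$X_i$ occurs.

List all uniformly c.e.\ families indexed by finite sets as $(U_{e,F})_F$, for
$e\in\omega$. Column $n$ is the set $\set n\times\omega$. Enumerate a set $P$,
with oracle $\emptyset'$, by the following two rules.
\begin{enumerate}[(i)]
\item For each $e$ and $F$, if $U_{e,F}$ has an element in a column beyond
$\ang{e,F}$, put one such element in $P$.
\item For each $e$, search for an $F$ such that $U_{e,F}$ meets only finitely
many columns, one of which is beyond $e$. If one is found, put one element of
$U_{e,F}$ from a column beyond $e$ in $P$, and end the search.
\end{enumerate}
The search in (ii) is for an instance of a $\Sigma^0_2$ property, so $P$ is
$\Sigma^0_2$. It has finitely many elements in each column. Let
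$X=P\cup\set{\ang{n,x}:x\in C_n}$. Then $X_i\le_s X$ for all $i\in I$.

Suppose that $S^*\le_s X$ with uses $U_F$, and that $S^*$ is not c.e. Replacing
$U_F$ by $\bigcup_{F'\supseteq F}U_{F'}$, we may assume that $U_F$ shrinks as $F$
grows. Let $e$ be an index of this family.

We claim that $U_F$ meets only finitely many columns for some $F\subseteq S$.
Suppose not. Then the search in (ii) never succeeds for $e$, since the set $F$
found would satisfy $U_F\cap X\neq\emptyset$, and so $F\subseteq S$. Hence every
$U_F$ which meets a column beyond $e$ meets infinitely many columns, and so meets
$P$ by (i). It follows that $S^*$ is the c.e.\ set of those $F$ such that $U_F$
meets a column beyond $e$. This contradiction proves the claim.

Fix $F\subseteq S$ with $U_F$ inside columns $0,\dots,n$. For every finite $F'$,
we have $F'\subseteq S$ if and only if $U_{F\cup F'}$ meets $X$, and
$U_{F\cup F'}\subseteq U_F$. So $S^*\le_s C_0\oplus\dots\oplus C_n$. By
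Lemma~\ref{lem:basic}(2), $S^*\le_s C_k$ for some $k$. This $C_k$ is infinite, so
it is some $X_i$ with $i\in I$.
\end{proof}

\subsection{Coding arithmetic}
Fix a computable graph $\Gamma$ on $\omega$, and formulas which interpret the
standard model of arithmetic in $\Gamma$ without parameters, with the number $n$
represented by a vertex $v_n$ computable from $n$. This is standard; see
\cite[\S5.5]{Hodges}.

Given $\bs p,\bs p'\in\Ls$, let $N$ be the set of cut degrees $\bs l$ such that
$\bs l\le\bs p$ and $\bs l^\perp\le\bs p'$. Given $\bs q\in\Ls$, let $E_{\bs q}$
be the graph on $N$ which joins distinct $\bs l,\bs m$ when
$\bs l\otimes\bs m\le\bs q$. Call $(\bs p,\bs p',\bs q,\bs q')$ \emph{correct} if
the following hold.
\begin{enumerate}[(C1)]
\item $N$ is an antichain, and $\bs m^\perp\nleq\bs l$ for all $\bs l,\bs m\in N$.
\item The fixed formulas interpret in $(N,E_{\bs q})$ a model $M$ of Robinson
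arithmetic, whose universe is a subset of $N$.
\item Distinct vertices are joined in $E_{\bs q'}$ if and only if they lie in $M$
and one is the successor of the other.
\item For every $\bs x$, if $\set{\bs l\in M:\bs l\le\bs x}$ contains $0^M$ and is
closed under successor, then it is all of $M$.
\end{enumerate}
By Lemma~\ref{lem:localcuts}, correctness is a first order property in $\Ls$, and
$M$ is uniformly definable from a correct tuple.

\begin{lemma}\label{lem:exists}
There is a correct tuple.
\end{lemma}

\begin{proof}
Let the binary expansion of $\alpha_n$ be the $n$th column of a $\Delta^0_2$
$1$-generic set. Each column is $1$-generic relative to the join of the others,
so neither $L_{\alpha_n}$ nor $R_{\alpha_n}$ is c.e.\ in that join. We refer to
this as independence. In particular $\bs l_n=\deg_s(L_{\alpha_n})$ is a cut
degree. We have $\bs l_m^\perp\nleq\bs l_n$ for $m\ne n$ by independence, and for
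$m=n$ because $\kappa(\bs 0;\bs l_n,\bs l_n^\perp)$ makes these two degrees a
minimal pair.

Let $\bs p,\bs p',\bs q,\bs q'$ be given by Lemma~\ref{lem:exact} for the four
families
\[
\set{\bs l_n}_{n},\qquad\set{\bs l_n^\perp}_{n},\qquad
\set{\bs l_m\otimes\bs l_n:\set{m,n}\text{ is an edge of }\Gamma},\qquad
\set{\bs l_{v_n}\otimes\bs l_{v_{n+1}}}_{n}.
\]
Every $\bs l_n$ is in $N$. Conversely, if $\bs l\in N$, then $\bs l\le\bs l_m$ and
$\bs l^\perp\le\bs l_n^\perp$ for some $m,n$. The first inequality gives
$\kappa(\bs 0;\bs l,\bs l_m^\perp)$, and so
$\bs l_m^\perp\le\bs l^\perp\le\bs l_n^\perp$. By independence $m=n$. Thus
$\bs l^\perp=\bs l_m^\perp$, and $\bs l=\bs l_m$. So $N=\set{\bs l_n:n\in\omega}$,
and (C1) holds.

For $m\ne n$, the degree $\bs l_m\otimes\bs l_n$ is a nonzero idempotent. By
independence, it is below $\bs l_i\otimes\bs l_j$ only if $\set{m,n}=\set{i,j}$.
Hence $(N,E_{\bs q})$ is a copy of $\Gamma$, and (C2) and (C3) hold with $M$
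standard. Then (C4) holds as well.
\end{proof}

\begin{lemma}\label{lem:standard}
The model coded by any correct tuple is standard.
\end{lemma}

\begin{proof}
The relation $X_i\le_s X_j$ is $\Sigma^0_4$. The statement that $X_i=L_\alpha$ and
$X_j=R_\alpha$ for some proper $\alpha$ is $\Pi^0_3$. Indeed, it says that the two
sets cover $\mathbb Q$, that every element of $X_i$ is below every element of
$X_j$, and that neither set is c.e. Once the sets are complementary, their
differing from a given c.e.\ set is a $\Sigma^0_2$ condition. Hence
\[
J=\set{i:X_i=L_\alpha\text{ for a proper }\alpha,\text{ and }
\deg_s(X_i)\text{ is a cut degree in }N}
\]
is $\Sigma^0_4$. Fix $i_0\in J$ with $\deg_s(X_{i_0})=0^M$. Let $I$ be the set of
last terms of finite sequences $i_0,i_1,\dots,i_n$ from $J$ such that
$\deg_s(X_{i_k}\times X_{i_{k+1}})\le\bs q'$ for all $k<n$. Then $I$ is
$\Sigma^0_4$. It indexes the connected component of $0^M$ in $E_{\bs q'}$, which
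by (C3) is the standard part of $M$.

Let $\bs x$ be given by Lemma~\ref{lem:exact} for $I$. The elements of $M$ are
pairwise incomparable nonzero idempotents, so those below $\bs x$ are exactly the
standard ones. By (C4), $M$ is standard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemmas~\ref{lem:exists} and~\ref{lem:standard}, a sentence of arithmetic is
true if and only if $\Ls$ satisfies that it holds in the model coded by some
correct tuple. Conversely, $\Ls$ is arithmetically presented, so its theory
reduces to true arithmetic. Both reductions can be made one-one, and Myhill's
isomorphism theorem applies.
\end{proof}

\section{Empty intervals lie inside $e$-degrees}

In \cite[Corollary~3.1]{KNS} the construction of a minimal cover is modified so
that both endpoints have the same $e$-degree. We show that this is true of every
minimal cover. So all failures of density in $\Ds$ occur inside the fibres of the
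definable map $*$. The argument is a variant of Gutteridge's operator
\cite{Gutteridge}; for related results on $\Sigma^0_2$ sets see Kent \cite{Kent}.

\begin{proposition}\label{prop:cover}
For every $A$ there is $Z\le_s A$ with $Z\equiv_e A$ such that, for every $D$, if
$A\le_s Z\oplus D$ then $A\le_s D$. Hence, if $\bs a$ is a minimal cover of
$\bs d$ in $\Ds$, then $\bs a^*=\bs d^*$.
\end{proposition}

\begin{proof}
Divide $\omega$ into consecutive intervals $I_x$ of size $(x+1)^2+1$, and list all
uniformly c.e.\ families as $(U_{e,y})_y$. For each $x$ and all $e,y\le x$, if
$U_{e,y}$ meets $I_x$, enumerate the first common element found into a c.e.\ set
$P$. No $I_x$ is included in $P$. Let $Z=P\cup\bigcup_{x\in A}I_x$. Then
$Z\le_s A$, and $x\in A$ if and only if $I_x\subseteq Z$.

Suppose that $A=A_0\cup\set{y:U_{e,y}\cap Z\neq\emptyset}$ with $A_0\le_s D$. Put
\[
A_1=A_0\cup(A\cap[0,e))\cup\set{y:U_{e,y}\cap P\ne\emptyset}.
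\]
Then $A_1\subseteq A$ and $A_1\le_s D$. Write $x\to y$ if $U_{e,y}$ meets $I_x$.
This relation is c.e., and $A$ is closed under it. If $y\in A\smallsetminus A_1$,
then $y\ge e$, and $x\to y$ for some $x\in A$. Here $x<y$, since otherwise
$U_{e,y}$ would meet $P$. By induction, $A$ is the set of numbers reachable from
$A_1$ along $\to$. So $A\le_s D$.

If $\bs a$ is a minimal cover of $\bs d$, it follows that
$\bs z\vee\bs d\neq\bs a$. So $\bs z\le\bs d$, and $A\le_e D$.
\end{proof}

\section{Questions}

Our definition of $\otimes$ needs a real whose cuts are not below the given
degrees. Such a real may be unavailable in $\Ls$: by Lemma~\ref{lem:exact}, some
incomplete $\Sigma^0_2$ degree bounds every cut degree, and at that degree
\eqref{eq:product} says nothing locally.

\begin{question}
Is $e$-reducibility definable in $\Ls$?
\end{question}

The proof of Theorem~\ref{thm:local} gives a definable class of standard models
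of arithmetic in $\Ls$, but it does not index all the degrees by such a model.

\begin{question}
Is $\Ls$ biinterpretable with first order arithmetic, at least with parameters?
\end{question}

Finally, the minimal cover of \cite{KNS} is $\Delta^0_2$, whereas our bounds in
Lemma~\ref{lem:exact} are only $\Sigma^0_2$. It would be interesting to know
whether Theorem~\ref{thm:local} also holds for the $\Delta^0_2$ $s$-degrees.

\begin{thebibliography}{99}

\bibitem{AKS} M.~L. Affatato, T.~F. Kent and A.~Sorbi, \emph{Undecidability of
local structures of $s$-degrees and $Q$-degrees}, Tbilisi Math. J. 1 (2008),
15--32.

\bibitem{CGLMS} M.~Cai, H.~A. Ganchev, S.~Lempp, J.~S. Miller and M.~I. Soskova,
\emph{Defining totality in the enumeration degrees}, J. Amer. Math. Soc. 29
(2016), 1051--1067.

\bibitem{CLMS} M.~Cai, S.~Lempp, J.~S. Miller and M.~I. Soskova, \emph{On
Kalimullin pairs}, Computability 5 (2016), 111--126.

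\bibitem{Cooper} S.~B. Cooper, \emph{Partial degrees and the density problem.
Part 2: The enumeration degrees of the $\Sigma_2$ sets are dense}, J. Symbolic
Logic 49 (1984), 503--513.

\bibitem{FR} R.~M. Friedberg and H.~Rogers, Jr., \emph{Reducibility and
completeness for sets of integers}, Z. Math. Logik Grundlag. Math. 5 (1959),
117--125.

\bibitem{GS1} H.~A. Ganchev and M.~I. Soskova, \emph{Cupping and definability in
the local structure of the enumeration degrees}, J. Symbolic Logic 77 (2012),
133--158.

\bibitem{GS2} H.~A. Ganchev and M.~I. Soskova, \emph{Interpreting true arithmetic
in the local structure of the enumeration degrees}, J. Symbolic Logic 77 (2012),
1184--1194.

\bibitem{Gutteridge} L.~Gutteridge, \emph{Some results on enumeration
reducibility}, Ph.D. thesis, Simon Fraser University, 1971.

\bibitem{Hodges} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

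\bibitem{Jockusch} C.~G. Jockusch, Jr., \emph{Semirecursive sets and positive
reducibility}, Trans. Amer. Math. Soc. 131 (1968), 420--436.

\bibitem{Kal} I.~Sh. Kalimullin, \emph{Definability of the jump operator in the
enumeration degrees}, J. Math. Log. 3 (2003), 257--267.

\bibitem{Kent} T.~F. Kent, \emph{The structure of the $s$-degrees contained within
a single $e$-degree}, Ann. Pure Appl. Logic 160 (2009), 13--21.

\bibitem{KNS} T.~F. Kent, K.~M. Ng and A.~Sorbi, \emph{The singleton degrees of
the $\Sigma^0_2$ sets are not dense}, arXiv:2412.18991.

\bibitem{MS} D.~Marsibilio and A.~Sorbi, \emph{First order theory of the
$s$-degrees and arithmetic}, manuscript.

\bibitem{OpenAI} OpenAI, \emph{Rigidity of the Turing degrees}, preprint,
24 September 2026, \texttt{github.com/openai/math}.

\bibitem{Selman} A.~L. Selman, \emph{Arithmetical reducibilities I}, Z. Math.
Logik Grundlag. Math. 17 (1971), 335--350.

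\bibitem{Shore} R.~A. Shore, \emph{The theory of the degrees below $\bs 0'$},
J. London Math. Soc. (2) 24 (1981), 1--14.

\bibitem{Slaman} T.~A. Slaman, \emph{Global properties of the Turing degrees and
the Turing jump}, in Computational Prospects of Infinity, Part I, World
Scientific, 2008, 83--101.

\bibitem{SW} T.~A. Slaman and W.~H. Woodin, \emph{Definability in degree
structures}, manuscript, 2005.

\end{thebibliography}

\end{document}
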